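\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}
\newtheorem*{method}{$\bullet$}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
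\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Galois groups from power residue symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming GRH, we give a quantum algorithm that computes the Galois group of
an irreducible solvable polynomial of degree $n$ in quasi-polynomial time,
for almost all $n$. Its main step works in every degree and takes polynomial
time: it finds the linear span of the permutation matrices of the Galois
group modulo a prime, using power residue symbols of $S$-units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sintro}

Let $f\in\Z[x]$ be monic and irreducible of degree $n$, with Galois group
$G$. The order of $G$ may be exponential in $n$, but $G$ is generated by
fewer than $n$ permutations of the roots. Whether such generators can be
found in polynomial time is a long-standing question, see
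\cite[\S3]{Len} and \cite{AK2}. It is open even for solvable groups:
Landau and Miller \cite{LM} recognise solvability in polynomial time,
but their algorithm gives neither the group nor its order.

There are three main approaches to the problem.

\begin{method}[Splitting fields]
Landau \cite{Lan} finds $G$ in time polynomial in $|G|$ and the size of~$f$.
If $p$ is the least prime factor of $n$, there are solvable transitive groups
of degree $n$ and order at least $p^{n/p}$. So even for solvable polynomials
the worst-case bound is at least $\exp(n^{1-o(1)})$ for almost all $n$.
\end{method}

\begin{method}[Resolvents]
Stauduhar's method \cite{Sta,FK} descends to $G$ through the subgroups of the
symmetric group by evaluating invariants at the roots. It is very effective
in practice, but the general-purpose invariant of a subgroup has one term for
each of its elements.
\end{method}

\begin{method}[Frobenius elements]
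Under GRH, a random prime with polynomially many digits gives a random
conjugacy class of $G$. Arvind and Kurur \cite{AK1} use this to compute
abelian Galois groups in randomised polynomial time, and the order of a
solvable one with an NP oracle. In the non-abelian case one cannot simply
multiply Frobenius elements. Those at $p$ and $p'$ permute two different
sets, the roots mod $p$ and the roots mod $p'$, and we do not know which
bijections between these sets come from the splitting field.
\end{method}

We get around the last obstacle by computing \emph{linear combinations} of
such bijections. This leads to the following theorem. Here and below, GRH
refers to Dedekind zeta functions, quantum algorithms succeed with
probability at least $2/3$, and computing a Galois group means finding
generators for its action on the roots modulo some unramified prime.

\begin{theorem}
\label{main}
Assume GRH. There are a quantum algorithm, a constant $C$ and a set of
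integers $\mathcal N$ of density $1$ with the following property. Given a monic
irreducible $f\in\Z[x]$ with solvable Galois group and of degree
$n\in\mathcal N$, the algorithm computes the Galois group in time
$$
  \size(f)^{C}\exp\bigl((\log n)^{C}\bigr).
$$
\end{theorem}

This is deduced in \S\ref{stowers} from a bound for towers of abelian
extensions.

\begin{theorem}
\label{tower}
Assume GRH. Let $\Q=F_0\subset F_1\subset\dots\subset F_h=F$ be number fields,
with $F_j/F_{j-1}$ Galois with group $\F_{\ell_j}^{a_j}$ for primes $\ell_j$.
Put $d=[F:\Q]$ and
$$
  \lambda=\max_j \prod_{i<j,\ \ell_i=\ell_j}\bigl(1+(\ell_j-1)a_i\bigr).
$$
There is a quantum algorithm that computes the Galois group of the normal
closure of $F$ in time polynomial in the size of the input and in
$d^{\lambda^2}$.
\end{theorem}

For instance, the time is polynomial if the ratio of $d$ to the product of
its prime divisors is bounded, and it is quasi-polynomial for square roots
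nested to bounded depth (Examples \ref{exwreath} and \ref{exsqrt}).

All the arithmetic is contained in the next theorem, proved in
\S\ref{sspan}. It runs in polynomial time for \emph{every} irreducible
solvable polynomial, since one can then find a suitable $e\le n^4$
(Lemma \ref{findtower}).

\begin{theorem}
\label{span}
Assume GRH. There is a quantum algorithm that takes a monic separable
$f\in\Z[x]$ and a multiple $e\ge2$ of the exponent of its Galois group $G$,
runs in time polynomial in $\size(f)$ and $e$, and outputs
\begin{itemize}
\item a prime $p\nmid\disc f$ and the set $\Omega_p$ of roots of $f$ in
      a finite field of characteristic~$p$ where it splits, and
\item for each prime $\ell\,|\,e$, a basis of the $\F_\ell$-span of the
      permutation matrices of $G$ on $\Omega_p$.
\end{itemize}
One may require that $p$ does not divide an additional input integer.
\end{theorem}

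\begin{remark}[Scope]
We do not settle the general polynomial time problem. The results assume
GRH, and they use a quantum computer to factor integers and to find
$S$-units. Theorem \ref{tower} gives nothing new when $\lambda$ is
comparable to $d$, as for a general tower of quadratic extensions.
\end{remark}

Here is the idea behind Theorem \ref{span}. Take $\beta\in\Q[x]/f$ and a
prime $p$ that splits completely. Euler's criterion for $\ell$th powers,
applied to $\beta(\omega)$ for each root $\omega$ mod $p$, gives a vector
over $\F_\ell$ indexed by these roots. As $\beta$ runs over a group of
$S$-units, these vectors describe the Frobenius at $p$ in a Kummer extension,
whose Galois group is a $G$-module. If this module is free, and the Frobenius
elements at $p_1,\dots,p_t$ form a basis, then the vector at $p$ is a unique
linear function of the vectors at the $p_i$. Its coefficients are the linear
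combinations of bijections that we want.

Two things go wrong: split primes are exponentially rare, and the module is
not free. We repair both by adjoining an $r$th root of a suitable integer
(\S\ref{stwist}--\ref{sspan}). Recovering the group from its span on tuples
of roots is then a question in group theory (\S\ref{spoly}).

Primes that split because they are inert in an auxiliary field are familiar
from the work of Kolyvagin \cite{Kol}, and killing a dual Selmer group with
auxiliary primes is a method of Wiles \cite{Wil}. The $S$-unit algorithm is
that of Biasse and Song \cite{BS}, which builds on \cite{EHKS}. In
\S\ref{spoly} we use the filtrations of Jennings and Lazard \cite{Jen,Laz}.

\begin{notation*}
The following is fixed in \S\ref{stwist}--\ref{sspan}.

\smallskip
\begin{tabular}{ll}
$f$      & monic separable polynomial in $\Z[x]$ of degree $n$\\
$\Omega$, $L$, $G$ & its roots in $\bar\Q$, splitting field and Galois group\\
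$e$      & a multiple of the exponent of $G$, with $e\ge2$\\
$\ell$   & a prime divisor of $e$\\
$M$      & the permutation module $\F_\ell^\Omega$\\
$A$      & the image of $\F_\ell[G]$ in $\End M$\\
$G_\Sigma$ & Galois group of the maximal extension of $\Q$\\
         & unramified outside $\Sigma$.
\end{tabular}
\smallskip

\noindent
Modules are finite, dimensions are over $\F_\ell$, and $h^i=\dim H^i$. We fix
roots of unity $\zeta_j\in\bar\Q$, with $\zeta_\ell=\zeta_e^{e/\ell}$.
\end{notation*}

\section{Twisting by a radical}
\label{stwist}

In this section we construct a Kummer extension whose Galois group is
governed by a free $A$-module.

\begin{notation}
\label{aux}
Put $m=e^2\varphi(e)$, and choose a prime
$$
  r=m\nu+1,\qquad r\nmid\disc f,\qquad \nu\ge n^2+e+10.
$$
Let $D$ be the product of the primes dividing $er\disc f$, and let $\Sigma_0$
consist of these primes and $\infty$. Write $\alpha_0$ for the real $r$th
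root of $D$ and $\alpha_u=\zeta_r^u\alpha_0$ for $u\in\Z/r$. Set
$$
  E=L(\zeta_e,\zeta_r,\alpha_0),\quad \cG=\Gal(E/\Q),\quad
  G'=\Gal(L(\zeta_e)/\Q).
$$
The exponent of $G'$ divides $m/e$. The group
$\Delta=\Gal(\Q(\zeta_r,\alpha_0)/\Q)$ acts on the indices $u$ as the affine
group of $\Z/r$. Let $T\subset\Delta$ be the translations, and let $R$ be the
$\Delta$-module of functions $\Z/r\to\F_\ell$ with sum zero.

Fix $\gamma\in(\Z/r)^\times$ of order $m$, and let $\delta\in\Delta$ be
$u\mapsto\gamma u$. A prime $p\notin\Sigma_0$ is \emph{good} if
$p\equiv\gamma\bmod r$.
\end{notation}

\begin{lemma}
\label{basic}
\hfill
\begin{enumerate}
\item $\cG=G'\times\Delta$, and the decomposition groups at the primes
      dividing $D$ contain $T$.
\item $R$ is absolutely irreducible and self-dual, and $R^T=0$.
\item The Frobenius at a good prime has order $m$ in $\cG$, and $R$ is free
      of rank $\nu$ over the group ring of the subgroup it generates. It is
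      also free over the group ring of complex conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every non-trivial normal subgroup of $\Delta$ contains $T$. So every
non-trivial Galois subextension of $\Q(\zeta_r,\alpha_0)$ is ramified at $r$,
whereas $L(\zeta_e)$ is not. This gives the product decomposition. At a prime
dividing $D$ the polynomial $y^r-D$ is Eisenstein, so the decomposition group
has an element of order $r$. As $r\nmid|G'|$, it generates $T$.

(2) Over $\bar\F_\ell$, the restriction of $R$ to $T$ is the sum of the
non-trivial characters, each taken once, and $\Delta$ permutes them
transitively. Self-duality holds because $\ell\ne r$.

(3) An element of $\Delta\setminus T$ fixes one point, and the group it
generates permutes the others freely. Omitting the value at the fixed point
identifies $R$ with the functions on the other points. At a good prime the
image of Frobenius in $\Delta$ has order $m$, and $m$ kills $G'$.
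\end{proof}

\begin{definition}
Let $Q$ be a finite set of good primes, and put
$$
  \Sigma=\Sigma_0\cup Q,\qquad t=\tfrac{r-1}2+\nu|Q|.
$$
For an $A$-module $X$ define $\cG$-modules
$$
  V_X=X\otimes R\otimes\mu_\ell,\qquad
  V'_X=\Hom(V_X,\mu_\ell)\cong X^*\otimes R,
$$
and set
$$
  H_\Sigma(X)=H^1(G_\Sigma,V_X),\qquad
  K_\Sigma(X)=\ker\Bigl(H^1(G_\Sigma,V'_X)\to
     \prod_{v\in\Sigma}H^1(\Q_v,V'_X)\Bigr).
$$
Using $\zeta_\ell$, we view $V_X$ as the functions $\Z/r\to X$ with sum zero.
\end{definition}

The normal subgroup $T$ has order prime to $\ell$ and no fixed vectors on
$V_X$ or $V'_X$. Hence
\begin{equation}
\label{vanish}
  H^i(\cG,V_X)=H^i(\cG,V'_X)=0\qquad\text{for all $i\ge0$}.
\end{equation}

\begin{lemma}
\label{represent}
There are an $A$-module $P$ and an extension $\tilde E/E$, Galois over $\Q$
and unramified outside $\Sigma$, such that $\Gal(\tilde E/E)=V_P$ and
restriction of cocycles gives
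$$
  H_\Sigma(X)\cong\Hom_\cG(V_P,V_X)=\Hom_A(P,X)
$$
for every $A$-module $X$.
\end{lemma}

\begin{proof}
Let $Z$ be the Galois group of the maximal abelian extension of $E$ of
exponent $\ell$ unramified outside $\Sigma$. It is finite. By \eqref{vanish}
and inflation-restriction, $H_\Sigma(X)=\Hom_\cG(Z,V_X)$.

By Lemma \ref{basic}(1,2), the image of $\F_\ell[\cG]$ in $\End V_M$ is
$A\otimes\End R$. The functor $X\mapsto V_X$ is an equivalence from
$A$-modules to modules over this matrix algebra. So the largest quotient of
$Z$ that is a module over $A\otimes\End R$ has the form $V_P$. Let $\tilde E$
be the corresponding field.
\end{proof}

\begin{lemma}
\label{count}
For every $A$-module $X$,
$$
  \dim H_\Sigma(X)=t\dim X+\dim K_\Sigma(X).
$$
If $X$ is simple, then $\dim K_\Sigma(X)\le\dim H_\Sigma(M)$.
\end{lemma}

\begin{proof}
Write $V=V_X$ and $V'=V'_X$. The Greenberg--Wiles formula
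\cite[(8.7.9)]{NSW} says that $\dim H_\Sigma(X)-\dim K_\Sigma(X)$ equals
$$
  h^0(\Q,V)-h^0(\Q,V')+\sum_{v\in\Sigma}\bigl(h^1(\Q_v,V)-h^0(\Q_v,V)\bigr).
$$
The first two terms vanish. By Lemma \ref{basic}(3), the summand at $\infty$
is $-\frac12\dim V$. By local duality and the local Euler characteristic
formula, the summand at a finite $v$ is $h^0(\Q_v,V')$, plus $\dim V$ if
$v=\ell$. Lemma \ref{basic} gives $h^0(\Q_v,V')=0$ for $v\,|\,D$, and
$h^0(\Q_v,V')=\nu\dim X$ for $v\in Q$. As $\dim V=(r-1)\dim X$, the total is
$t\dim X$.

Since $M$ is faithful, a simple $A$-module $X$ is a quotient of some
submodule $N\subset M$. The inclusions $V'_X\subset V'_N$ and
$V_N\subset V_M$ are injective on $H^1(G_\Sigma,-)$, because the quotients
have no invariants. So
$$
  \dim K_\Sigma(X)\le\dim K_\Sigma(N)\le\dim H_\Sigma(N)\le\dim H_\Sigma(M).
  \qedhere
$$
\end{proof}

\begin{proposition}
\label{free}
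If $K_\Sigma(X)=0$ for all simple $A$-modules $X$, then $P\cong A^t$.
\end{proposition}

\begin{proof}
For simple $X$ we have $\dim\Hom_A(P,X)=t\dim X=\dim\Hom_A(A^t,X)$. So $P$
and $A^t$ have the same largest semisimple quotient, and Nakayama's lemma
gives a surjection $A^t\to P$. Now take for $X$ the dual of the right
regular module. Then $\Hom_A(P,X)=P^*$, and Lemma \ref{count} shows that
$\dim P\ge t\dim A$.
\end{proof}

\section{Comparing different primes}
\label{scompare}

The field $\tilde E$ is far too large to construct. We will see its Frobenius
elements through the algebra
$$
  \cE=\Q[x,y]/(f(x),\,y^r-D),
$$
which has degree only $nr$. Let $\cE(\Sigma)$ be the subgroup of
$\cE^\times/\cE^{\times\ell}$ of classes whose valuations at all primes
outside $\Sigma$ are divisible by $\ell$. Call $\beta\in\cE^\times$
\emph{prime to $p$} if $\beta$ and $\beta^{-1}$ have $p$-integral
coefficients in the basis of monomials.

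\begin{definition}
A \emph{reduction} at a good prime $p$ is a ring homomorphism
$\iota:\bar\Z\to\bar\F_p$ with $\iota(\alpha_0)\in\F_p$. Its \emph{Frobenius}
is any $\phi\in\Gal(\bar\Q/\Q)$ with $\iota(\phi z)=\iota(z)^p$ for all $z$.
\end{definition}

Reductions exist because $y^r-D$ has exactly one root in $\F_p$. The image of
$\phi$ in $\Delta$ is $\delta$, so $\phi^m$ is trivial on $E$ and
$\iota(\cO_E)\subset\F_{p^m}$. Also, $\iota$ identifies $\Omega$ with the set
$\Omega_p$ of roots of $f$ mod $p$. The resulting permutation group $G$ on
$\Omega_p$ does not depend on $\iota$.

\begin{definition}
Let $u_1,\dots,u_\nu$ represent the cosets of $\langle\gamma\rangle$ in
$(\Z/r)^\times$. Put $q=\ell^\nu$, and fix a basis $\xi_1,\dots,\xi_\nu$ of
$\F_q$ over $\F_\ell$. A subscript $q$ denotes extension of scalars to
$\F_q$. For a reduction $\iota$ at a good prime $p\notin\Sigma$, view
$\phi^m$ as an element of $V_P$ and set
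$$
  \pi_\iota=\sum_{j=1}^\nu \xi_j\,\phi^m(u_j)\in P_q.
$$
For $\beta$ prime to $p$, define the \emph{symbol}
$s_\iota(\beta)=\sum_j\xi_js_j\in M_q$, where $s_j\in M$ is given by
Euler's criterion,
$$
  \iota\bigl(\beta(\omega,\alpha_{u_j})\bigr)^{(p^m-1)/\ell}
  =\iota(\zeta_\ell)^{s_j(\omega)}\qquad(\omega\in\Omega).
$$
\end{definition}

\begin{remark}
\label{computable}
As a function on $\Omega_p$, the symbol is computed by exponentiations in
$\F_{p^m}$. One only needs $\iota(\zeta_r)$ and $\iota(\zeta_e)$, and not the
bijection $\Omega\to\Omega_p$. If $\iota$ is chosen uniformly among the
reductions at $p$, these two values are independent uniformly random primitive
roots of unity, since the stabiliser of $\alpha_0$ in $\cG$ is
$G'\times(\Z/r)^\times$. So we can sample the symbols of a random reduction.
\end{remark}

\begin{lemma}
\label{uniform}
If $\phi$ is uniformly distributed over the elements of $\Gal(\tilde E/\Q)$
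above $\delta$, then $\sum_j\xi_j\phi^m(u_j)$ is uniformly distributed in
$P_q$.
\end{lemma}

\begin{proof}
It is enough to treat one coset of $V_P$. For $z\in V_P$,
$$
  (z\phi)^m=\phi^m+\sum_{i=0}^{m-1}\phi^i(z).
$$
If $z$ is supported on $\{0,u_1,\dots,u_\nu\}$, the last sum has the value
$z(u_j)$ at $u_j$, and these values are arbitrary. So
$z\mapsto((z\phi)^m(u_j))_j$ is an affine surjection $V_P\to P^\nu$.
\end{proof}

\begin{lemma}
\label{euler}
There is a surjection $\beta\mapsto h_\beta$ from $\cE(\Sigma)$ to
$\Hom_A(P,M)$ such that
$$
  s_\iota(\beta)=h_\beta(\pi_\iota)
$$
whenever $\iota$ is a reduction at a good prime $p\notin\Sigma$ and $\beta$
is prime to $p$.
\end{lemma}

\begin{proof}
By Shapiro's lemma and Kummer theory,
$\cE(\Sigma)=H^1(G_\Sigma,\mu_\ell^{\Omega\times\Z/r})$. On elements $z$
fixing $E$, the cocycle of $\beta$ is
$$
  c(z)(\omega,u)=z\bigl(\beta(\omega,\alpha_u)^{1/\ell}\bigr)\big/
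                 \beta(\omega,\alpha_u)^{1/\ell}.
$$
For $z=\phi^m$ this reduces under $\iota$ to
$\iota(\beta(\omega,\alpha_u))^{(p^m-1)/\ell}$.

The coefficient module is $V_M\oplus(M\otimes\mu_\ell)$. Write $c=c_1+c_2$
accordingly, and let $h_\beta$ correspond to $c_1$ under Lemma
\ref{represent}. This gives a surjection. As $\phi^{m/e}$ acts trivially on
$M\otimes\mu_\ell$, we have $c_2(\phi^m)=e\,c_2(\phi^{m/e})=0$. Therefore
$s_j=c_1(\phi^m)(u_j)=h_\beta(\phi^m(u_j))$.
\end{proof}

\begin{proposition}
\label{compare}
Let $\iota_1,\dots,\iota_t,\iota$ be reductions at good primes outside
$\Sigma$. Suppose that $\pi_{\iota_1},\dots,\pi_{\iota_t}$ is a basis of $P_q$
over $A_q$, and write $\pi_\iota=\sum_i b_i\pi_{\iota_i}$ with $b_i\in A_q$.
Let $\beta$ run over generators of $\cE(\Sigma)$ that are prime to all these
primes. Then $b_1,\dots,b_t$ are the only $\F_q$-linear endomorphisms of $M_q$
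that satisfy
\begin{equation}
\label{system}
  s_\iota(\beta)=\sum_{i=1}^t b_i\,s_{\iota_i}(\beta)
  \qquad\text{for all $\beta$}.
\end{equation}
\end{proposition}

\begin{proof}
Applying $h_\beta$ to the expression for $\pi_\iota$ gives \eqref{system}.
The $h_\beta$ span $\Hom_{A_q}(P_q,M_q)$, and evaluation on the basis
identifies this space with $M_q^t$. So the tuples $(s_{\iota_i}(\beta))_i$
span $M_q^t$, which gives uniqueness.
\end{proof}

\section{The linear span}
\label{sspan}

We now turn Proposition \ref{compare} into an algorithm. Standard polynomial
time routines for number fields and finite fields are used without comment,
see \cite{Len}. Integers are factored by Shor's algorithm \cite{Sho}, which
also makes rings of integers computable. We assume GRH throughout.

\begin{lemma}
\label{sunits}
Generators of $\cE(\Sigma)$ can be found in quantum time polynomial in
$\size(f)$, $r$, $\log D$ and $\sum_{p\in Q}\log p$.
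\end{lemma}

\begin{proof}
Let $K$ be one of the fields of which $\cE$ is the product, and $d_K$ its
discriminant. Let $S$ consist of the primes of $K$ above $\Sigma$ and those of
norm at most $12\log^2|d_K|$. By \cite{Bach} these generate the class group,
so the $K$-component of any class in $\cE(\Sigma)$ is represented by an
$S$-unit. The algorithm of \cite[Thm.~1]{BS} finds generators of the
$S$-units, written as products of powers of elements of $K$. It takes quantum
time polynomial in $[K:\Q]$, $\log|d_K|$, $|S|$ and the logarithms of the
norms of the primes in $S$. Reduce the exponents mod $\ell$, multiply out, and
impose the conditions on the valuations by linear algebra over $\F_\ell$.
Note that $\ell<r$.
\end{proof}

\begin{lemma}
\label{cheb}
Let $K\supset E$ be Galois over $\Q$ and unramified outside $\Sigma$, and let
$\epsilon>0$. Take a uniformly random good prime $p\le B$ outside $\Sigma$ and
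a uniformly random reduction at $p$. Its Frobenius is within total variation
$\epsilon$ of the uniform distribution on the elements of $\Gal(K/\Q)$ above
$\delta$, as soon as $\log B$ exceeds a fixed polynomial in $\log[K:\Q]$,
$\sum_{v\in\Sigma\setminus\{\infty\}}\log v$ and $\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
Write $N=[K:\Q]$. By the effective Chebotarev theorem
\cite{LO}, \cite[Th.~4, Prop.~6]{Ser}, the number of primes $p\le B$ with
Frobenius in a class $\mathcal C$ is
$$
  \frac{|\mathcal C|}{N}\Bigl(\Li B+O\bigl(B^{1/2}N(\log N+\log B+
  \textstyle\sum_{v\in\Sigma\setminus\{\infty\}}\log v)\bigr)\Bigr).
$$
A class $\mathcal C$ arising from good primes has $|\mathcal C|/r$ elements
above $\delta$. Given $p$, the Frobenius of a random reduction is uniform
among them.
\end{proof}

\begin{lemma}
\label{kill}
Suppose $d_0\ge\dim\cE(\Sigma_0)$, and let $Q$ consist of $d_0+n+e+10$
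independent random good primes up to $B$. Then $P\cong A^t$ except with
probability at most $2^{-e-10}+\epsilon$. Here it suffices that $\log B$
exceeds a fixed polynomial in $n$, $r$, $d_0$, $\log D$ and
$\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
There are at most $n$ simple $A$-modules $X$. For each of them
$K_{\Sigma_0}(X)$ has dimension at most $d_0$, by Lemmas \ref{count} and
\ref{euler}. Its subgroup $K_\Sigma(X)$ consists of the classes that are
locally trivial on $Q$. Let $K$ be the extension of $E$ cut out by all the
groups $K_{\Sigma_0}(X)$. It has degree at most $|\cG|\,\ell^{d_0n^2r}$ over
$\Q$. By Lemma \ref{cheb} for $\Sigma_0$, at the cost of an error $\epsilon$
we may treat the Frobenius elements $\phi\in\Gal(K/\Q)$ of the chosen primes
as uniform above~$\delta$.

Let $c$ represent a non-zero class in $K_{\Sigma_0}(X)$. Its restriction to
$\Gal(K/E)$ is non-zero by \eqref{vanish}, so it maps onto the simple module
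$V'_X$. As $c(z\phi)=c(z)+c(\phi)$ for $z\in\Gal(K/E)$, the value $c(\phi)$
is uniform in $V'_X$ on each coset of $\Gal(K/E)$. The class is locally
trivial if and only if $c(\phi)\in(\phi-1)V'_X$. This subspace is proper by
Lemma \ref{basic}(3), so the class survives each prime with probability at
most $1/\ell$.

The expected number of surviving non-zero classes is therefore at most
$n\ell^{d_0}\ell^{-d_0-n-e-10}\le2^{-e-10}$. Now apply Proposition \ref{free}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{span}]
The algorithm is as follows. The choices of $r$, $Q$ and the reductions are
common to all $\ell\,|\,e$.

\begin{enumerate}
\item Find $r$ and $D$ as in Notation \ref{aux}. By GRH for primes in
progressions, the least possible $r$ is polynomially bounded.

\item Find generators of $\cE(\Sigma_0)$, let $d_0$ bound their number for
all $\ell$, and choose $Q$ as in Lemma \ref{kill}. Then find generators
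$\beta$ of $\cE(\Sigma)$.

\item Choose $t+2$ independent random reductions
$\iota_1,\dots,\iota_t,\iota,\iota'$ at good primes $p_1,\dots,p_t,p,p'$, as
in Lemma \ref{cheb}. Compute the symbols of the generators (Remark
\ref{computable}).

\item Solve \eqref{system} for $\iota$ and for $\iota'$. This gives linear
maps
$$
  b_i:\F_q^{\Omega_{p_i}}\to\F_q^{\Omega_p},\qquad
  b'_i:\F_q^{\Omega_{p_i}}\to\F_q^{\Omega_{p'}}.
$$

\item Form the endomorphism $b_1^{-1}b_2(b'_2)^{-1}b'_1$ of
$\F_q^{\Omega_{p_1}}$, and write it as $\sum_j\xi_jx_j$ with $x_j$ defined
over $\F_\ell$. Output $\Omega_{p_1}$ and a basis of the span of the $x_j$.
\end{enumerate}

Suppose that $P\cong A^t$. Then $[\tilde E:\Q]\le|\cG|\,\ell^{tn^2r}$, so in
step (3) primes with polynomially many digits suffice, and every step takes
polynomial time. The generators $\beta$ are prime to all but polynomially
many primes. By enlarging the range, we may assume that none of these
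exceptions, and no divisor of the additional input integer, is chosen. We
take the errors $\epsilon$, and the failure probabilities of the subroutines,
small enough to total less than $1/10$.

By Lemmas \ref{cheb} and \ref{uniform}, we may then treat the $t+2$ elements
$\pi_{\iota_1},\dots,\pi_{\iota'}$ as independent and uniform in $A_q^t$.
Modulo its radical, $A_q$ is a product of at most $n$ matrix algebras over
fields with at least $q$ elements. So a random square matrix over $A_q$, of
any size, fails to be invertible with probability at most $n/(q-1)$. Apart
from this probability, the $\pi_{\iota_i}$ form a basis.

Identify all the sets of roots with $\Omega$ by means of the reductions. By
Proposition \ref{compare}, step (4) returns the coordinates of $\pi_\iota$
and $\pi_{\iota'}$, which are independent and uniform in $A_q$. Except with
probability $3n/(q-1)$, the elements $b_1,b'_1,b'_2$ are units. Conditional on
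them, the product in step (5) is uniform in $A_q$. So $x_1,\dots,x_\nu$ are
independent and uniform in $A$, and they fail to span it with probability at
most $\ell^{n^2-\nu}$. Only the identification by $\iota_1$ enters this
product, so the output is the span of $G$ on $\Omega_{p_1}$.

As $\nu\ge n^2+e+10$, these failure probabilities and that of Lemma
\ref{kill} add up to less than $2^{-e-7}$ for each $\ell$. Summing over
$\ell\,|\,e$ completes the proof.
\end{proof}

\section{Polynomial functions on solvable groups}
\label{spoly}

The span of a permutation group need not determine the group, but Theorem
\ref{span} may also be applied to tuples of roots. This raises a question
with no arithmetic in it:

\begin{problem}
For a group $G$ of permutations of $\Omega$, which $\F_\ell[G]$-modules are
killed by every element that kills $\F_\ell^{\Omega^k}$?
\end{problem}

Say that a function from a set of permutations of $\Omega$ to an
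$\F_\ell$-vector space has \emph{degree at most $k$} if it is a polynomial of
degree at most $k$ in the entries of the permutation matrix. For $k\ge1$, the
coordinates of such a function $\theta$ are linear combinations of matrix
entries of the action on $\Omega^k$. So if $\sum_g x_gg$ kills
$\F_\ell^{\Omega^k}$, then $\sum_g x_g\theta(g)=0$.

We begin with $\ell$-groups. Write $M=\F_\ell^\Omega$ as before, and $I_U$
for the augmentation ideal of $\F_\ell[U]$.

\begin{lemma}
\label{retract}
Let $U$ be an $\ell$-group of permutations of $\Omega$ with
$I_U^\lambda M=0$, and let $H\le U$. Let $v$ be a vector in an
$\F_\ell[H]$-module killed by $I_H^{\lambda+1}$. Then there is a map
$\theta:U\to Hv$ of degree at most $\lambda^2$ such that
$\theta(hy)=h\theta(y)$ for all $h\in H$ and $y\in U$.
\end{lemma}

\begin{proof}
Let $\fn$ be the image of $I_U$ in $\End M$, and
$U_i=\{y\in U: y-1\in\fn^i\}$. Then
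$$
  [U_i,U_j]\subset U_{i+j},\qquad U_i^\ell\subset U_{i\ell},\qquad
  U_\lambda=1,
$$
and $y\mapsto y-1$ embeds $U_i/U_{i+1}$ in $\fn^i/\fn^{i+1}$. Choose
$g_1,\dots,g_s\in H$ that lift bases of the groups
$(H\cap U_i)/(H\cap U_{i+1})$, and extend them by $g_{s+1},\dots,g_N$ to lifts
of bases of the $U_i/U_{i+1}$. Let $w_j<\lambda$ be the index $i$ to which
$g_j$ belongs. By induction along this central series, every element of $U$ is
uniquely $g_1^{c_1}\cdots g_N^{c_N}$ with $0\le c_j<\ell$, and it lies in $H$
exactly when $c_j=0$ for all $j>s$. So the elements
$$
  \eta^c=(g_1-1)^{c_1}\cdots(g_N-1)^{c_N},\qquad
  \text{of weight }|c|=\textstyle\sum_j c_jw_j,
$$
form a basis of $\F_\ell[U]$.

Let $\cF^i$ be spanned by the products $\prod_j(y_j-1)$ with $y_j\in U_{i_j}$
and $\sum i_j\ge i$. Then the $\eta^c$ with $|c|\ge i$ form a basis of $\cF^i$
\cite{Jen,Laz}. Indeed, modulo terms of higher weight, $y\mapsto y-1$ is
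additive on each $U_j$, the commutator of $y-1$ and $y'-1$ is $[y,y']-1$, and
$(y-1)^\ell=y^\ell-1$. Induction on the number of factors shows that the
$\eta^c$ of weight $i$ span $\cF^i/\cF^{i+1}$, and $\cF^i=0$ for large $i$
because $I_U$ is nilpotent.

Let $\cP_i$ be the space of functions $U\to\F_\ell$ whose linear extension
kills $\cF^{i+1}$. We claim that they have degree at most $i$. First,
$\cP_i\cP_j\subset\cP_{i+j}$, because the coproduct of $y-1$ is
$(y-1)\otimes1+1\otimes(y-1)+(y-1)\otimes(y-1)$. Next, choose linear forms
$\psi_j$ on $\End M$ that vanish on $1$ and on $\fn^{w_j+1}$, with
$\psi_j(g_j-1)=1$ and $\psi_j(g_{j'}-1)=0$ for the other $j'$ with
$w_{j'}=w_j$. Then $\psi_j\in\cP_{w_j}$. If
$y^{-1}y'\in U_i\setminus U_{i+1}$, then
$y'-y\equiv y^{-1}y'-1\bmod\fn^{i+1}$, so some $\psi_j$ separates $y$ from
$y'$. Thus $(\psi_j)_j$ is a bijection $U\to\F_\ell^N$, and the monomials
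$\prod\psi_j^{c_j}$ with $0\le c_j<\ell$ are linearly independent. Those with
$|c|\le i$ lie in $\cP_i$, and their number is $\dim\cP_i$. This proves the
claim.

Finally, define
$$
  \theta(g_1^{c_1}\cdots g_N^{c_N})=g_1^{c_1}\cdots g_s^{c_s}v.
$$
This map is $H$-equivariant. Its linear extension kills $\eta^c$ if $c_j>0$
for some $j>s$. Otherwise it sends $\eta^c$ to $\eta^cv$, which is zero if
$\sum c_j>\lambda$. So it kills every $\eta^c$ with $|c|>\lambda^2$, and the
coordinates of $\theta$ lie in $\cP_{\lambda^2}$.
\end{proof}

Now let $C_j=\F_{\ell_j}^{a_j}$ and $\Omega=C_1\times\dots\times C_h$. Let $W$
be the iterated wreath product, that is, the group of all permutations
$$
  (z_1,\dots,z_h)\longmapsto
  \bigl(z_j+\sigma_j(z_1,\dots,z_{j-1})\bigr)_{1\le j\le h}.
$$

\begin{proposition}
\label{closure}
Let $G\le W$, let $\ell$ be a prime, and put
$\lambda=\prod_{\ell_j=\ell}(1+(\ell-1)a_j)$. Let
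$$
  0\to Y\to\tilde Y\to\F_\ell\to0
$$
be an exact sequence of $\F_\ell[G]$-modules, where $G$ acts trivially on
$\F_\ell$ and $Y$ is a quotient of a sum of copies of $M$. If $k\ge\lambda^2$
and $x\in\F_\ell[G]$ kills $\F_\ell^{\Omega^k}$, then $x$ kills $\tilde Y$.
\end{proposition}

\begin{proof}
Call $z_j$ an $\ell$-coordinate if $\ell_j=\ell$. Let $U\le W$ be the
subgroup that changes only the $\ell$-coordinates, and $U'$ the subgroup that
changes only the others. Their orders are coprime with product $|W|$, and $U$
is a Sylow $\ell$-subgroup. After conjugating $G$, we may assume that it has
a Sylow $\ell$-subgroup $H$ contained in~$U$.

First we show that $I_U^\lambda M=0$. Write the elements of $M$ as polynomials
in the components of the $\ell$-coordinates, with exponents less than $\ell$
and with coefficients that are functions of the other coordinates. Give the
components of $z_j$ the weight
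$\lambda_j=\prod_{i<j,\,\ell_i=\ell}(1+(\ell-1)a_i)$. By induction, every
function of $z_1,\dots,z_{j-1}$ has weighted degree less than $\lambda_j$, and
every function on $\Omega$ has weighted degree less than $\lambda$. An element
$y\in U$ adds to each variable a function of smaller degree. So $y-1$ lowers
degrees, as required. It follows that $I_H^{\lambda+1}\tilde Y=0$.

Every $g\in W$ is uniquely $\rho(g)g'$ with $\rho(g)\in U$ and $g'\in U'$, and
$\rho(yg)=y\rho(g)$ for $y\in U$. The point
$\rho(g)^{-1}\omega=g'g^{-1}\omega$ has the $\ell$-coordinates of
$g^{-1}\omega$ and the other coordinates of $\omega$. So the matrix entries of
$\rho(g)$ are linear in those of $g$.

Take $v\in\tilde Y$ above $1$, and let $\theta$ be given by Lemma
\ref{retract}. Average over cosets:
$$
  \Theta(g)=\frac1{[G:H]}\sum_{\tau\in G/H}
     \tau\,\theta\bigl(\rho(\tau^{-1}g)\bigr)\qquad(g\in G).
$$
The summands depend only on $\tau H$. The map $\Theta$ is $G$-equivariant, has
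degree at most $\lambda^2$, and takes values in $v+Y$. Thus
$\Theta(g)=gv'$ with $v'=\Theta(1)$, and $xv'=0$. As $x$ kills $M$, it also
kills $Y$, and $\tilde Y=Y+\F_\ell v'$.
\end{proof}

\section{Towers and solvable polynomials}
\label{stowers}

\begin{proof}[Proof of Theorem \ref{tower}]
Let $\Omega_j=\Hom(F_j,\bar\Q)$ and $\Omega=\Omega_h$. Let $G_j$ be the Galois
group acting on $\Omega_j$, and $G=G_h$. The group $C_j=\Gal(F_j/F_{j-1})$
acts on $\Omega_j$ by composition. This action commutes with $G_j$ and is
simply transitive on the fibres of $\Omega_j\to\Omega_{j-1}$. Choosing a point
in each fibre identifies $\Omega_j$ with $C_1\times\dots\times C_j$, and $G_j$
with a subgroup of the wreath product. In particular, the exponent of $G$
divides $d$.

Put $k=\lambda^2$, and let $\vartheta$ be an integral primitive element of
$F$. For some positive integer $c\le kd^{2k}$, the numbers
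$\sum_{i=1}^k c^i\omega_i(\vartheta)$ are distinct as
$(\omega_1,\dots,\omega_k)$ runs over $\Omega^k$. Apply Theorem \ref{span}
with $e=d$ to the polynomial with these roots. It has degree $d^k$, and its
size is polynomial in $d^k$ and the size of the input. The conjugates of
$\vartheta$ stay distinct modulo the resulting prime $p$, so reduction
identifies each $\Omega_j$ with $\Hom(\cO_{F_j},\bar\F_p)$. In these terms we
can compute the restriction maps and the actions of the $C_j$. We now know the
span of $G$ on $\F_\ell^{\Omega^k}$ for each $\ell\,|\,d$, and hence on its
submodules $\F_\ell^{\Omega_j}$ and $\F_\ell^{\Omega_{j-1}^k}$ simultaneously.

We find $G_j$ from $G_{j-1}$. Write $\ell=\ell_j$, $a=a_j$ and
$M=\F_\ell^{\Omega_{j-1}}$. The last coordinate is a function
$z:\Omega_j\to\F_\ell^a$, and $gz\in z+M^a$ for $g\in G_j$. An element $g$ is
determined by $gz$ and its image $\bar g\in G_{j-1}$: the point
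$g^{-1}\omega$ lies over $\bar g^{-1}\bar\omega$ and has last coordinate
$(gz)(\omega)$. The map $g\mapsto gz-z$ identifies the kernel of
$G_j\to G_{j-1}$ with a submodule $N\subset M^a$. This kernel acts trivially on
$$
  \tilde Y=(M^a+\F_\ell z)/N,
$$
so $\tilde Y$ is a $G_{j-1}$-module, to which Proposition \ref{closure}
applies. Therefore, for each $\bar g\in G_{j-1}$,
$$
  \{gz: g\in G_j\text{ lifts }\bar g\}
  =\{xz: x\in\F_\ell[G]\text{ acts as $\bar g$ on }
          \F_\ell^{\Omega_{j-1}^k}\}.
$$
Indeed, the left-hand side is a coset of $N$ contained in the right-hand side,
and the proposition applied to $x-g$ shows that $xz\equiv gz\bmod N$.

The right-hand side is computed by linear algebra from the known span. Taking
$\bar g=1$ gives a basis of the kernel, and taking $\bar g$ to be the
generators of $G_{j-1}$ gives lifts of them. Together these generate $G_j$.
The total number of generators is at most $\sum_j a_j|\Omega_{j-1}|\le d$.
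\end{proof}

\begin{example}[Degrees with small repeated factors]
\label{exwreath}
If all the steps are cyclic of prime degree, then $\lambda=b(d)$, where
$$
  b(d)=\max\{\ell^i:\ \ell\text{ prime},\ i\ge0,\ \ell^{i+1}\,|\,d\}.
$$
Any tower in Theorem \ref{tower} can be refined to such a one, so the
algorithm takes polynomial time whenever $b(d)$ is bounded. For instance, take
cyclic steps of degrees $p,p',2,2$ with distinct odd primes $p,p'$. The Galois
group may have order greater than $8^{pp'}$, but it is found from its span on
quadruples of roots.
\end{example}

\begin{example}[Nested square roots]
\label{exsqrt}
Suppose that $F$ is obtained in $h$ rounds, each adjoining any number of
square roots of elements already constructed. Then
$\lambda\le(1+\log_2d)^{h-1}$, so the time is quasi-polynomial for fixed $h$.
\end{example}

To pass from a polynomial to a tower we follow Landau and Miller. Write
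$n=n'n''$, where $n'$ is the product of the primes that divide $n$ exactly
once, and put $\Phi(n)=\prod_{p|n}p(p-1)$.

\begin{lemma}
\label{findtower}
Let $f$ be monic and irreducible of degree $n\ge2$, with solvable Galois
group. In polynomial time one can find a subfield $F$ of its splitting field
that contains a root of $f$, and a tower from $\Q$ to $F$ of cyclic steps of
prime degree. The degree $d=[F:\Q]$ is a multiple of the exponent of the
Galois group, and
$$
  d\le n^4,\qquad b(d)\le (n'')^4\,b(\Phi(n)).
$$
\end{lemma}

\begin{proof}
By \cite{LM} one can find in polynomial time a maximal chain of subfields
$\Q=K_0\subset\dots\subset K_s=\Q[x]/f$. The Galois group $\Pi_i$ of the normal
closure of $K_i/K_{i-1}$ is solvable and primitive. So its degree $n_i$ is a
prime power, and $|\Pi_i|\le n_i^4$ by the theorem of P\'alfy and Wolf
\cite{Pal,Wol}.

Let $F^{(i)}$ be the compositum of the first $i$ of these normal closures, and
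$F=F^{(s)}$. Then $F^{(i)}/F^{(i-1)}$ is Galois, with group a subgroup of
$\Pi_i$. So $d$ divides $\prod|\Pi_i|\le n^4$. Each $F^{(i)}$ is generated by
$O(\log n)$ conjugates of the generators of the $K_j$, so it has a primitive
element of polynomial size and is found by factoring polynomials. A
composition series of each $\Gal(F^{(i)}/F^{(i-1)})$ gives the tower. The
normal closure of $F$ is the splitting field, so the exponent divides $d$ as
in the previous proof.

If $p\,|\,n'$, then exactly one $n_i$ is a power of $p$. It equals $p$, and
$|\Pi_i|$ divides $p(p-1)$. The orders of the remaining $\Pi_i$ have product
at most $(n'')^4$. The bound on $b(d)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{tower} to the tower of Lemma \ref{findtower}, with a prime
that does not divide $\disc f$, and restrict the action to the roots of $f$.
This takes time $\size(f)^{O(1)}n^{O(b(d)^2)}$. By Lemma \ref{typical},
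$b(d)\le(\log n)^{O(1)}$ on a set of $n$ of density~$1$.
\end{proof}

\section{Appendix: A lemma on typical degrees}
\label{sapp}

The argument is of the kind used by Erd\H os and Pomerance \cite{EP} for the
prime factors of $\varphi(n)$.

\begin{lemma}
\label{typical}
There is a constant $C_0$ such that $n''\le\log n$ and
$b(\Phi(n))\le(\log n)^{C_0}$ for all $n$ in a set of density $1$.
\end{lemma}

\begin{proof}
Consider $n\le x$, and put $y=\log\log x$. Since $n''$ is squarefull, the
number of $n$ with $n''>z$ is $O(x/\sqrt z)$. This gives the first claim.

For a prime $\ell$, let $\kappa(p)$ be the $\ell$-adic valuation of $p(p-1)$.
The $\ell$-adic valuation of $\Phi(n)$ is the additive function
$v_\ell(n)=\sum_{p|n}\kappa(p)$. By the Brun--Titchmarsh inequality and partial
summation, the sum of $1/p$ over the primes $p\le x$ with
$p\equiv1\bmod\ell^j$ is $O(y/\ell^j)$, uniformly in $\ell$ and $j\ge1$. Hence
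$$
  \sum_{p\le x}\frac{\kappa(p)^2}p\ll\frac y\ell,\qquad
  \sum_{p\le x,\ \kappa(p)\ge2}\frac1p\ll\frac y{\ell^2}.
$$

If $v_\ell(n)\ge2$, then $n$ has one prime factor with $\kappa\ge2$ or two with
$\kappa\ge1$. There are $O(xy^2/\ell^2)$ such $n$. Summing over $\ell>y^3$, we
see that these primes contribute only $1$ to $b(\Phi(n))$, apart from
$O(x/y)$ values of $n$.

For $\ell\le y^3$, the Tur\'an--Kubilius inequality \cite[Ch.~III.3]{Ten} gives
$$
  \sum_{n\le x}\bigl(v_\ell(n)-\mu_\ell\bigr)^2\ll\frac{xy}\ell
  \qquad\text{for some }\mu_\ell\ll\frac y\ell.
$$
So $v_\ell(n)>\mu_\ell+y/\log\ell$ for only $O(x\log^2\ell/(y\ell))$ values of
$n$. The sum of these bounds over the primes $\ell\le y^3$ is
$O(x\log^2y/y)=o(x)$. For the remaining $n$ we have $v_\ell(n)\log\ell\ll y$,
that is, $\ell^{v_\ell(n)}\le(\log x)^{O(1)}$. Finally, all but $o(x)$ of the
integers $n\le x$ have $\log x\le2\log n$.
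\end{proof}

\end{document}
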